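\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\om}{\omega}

\title{A short proof of Fuglede's conjecture\\ on cyclic groups of order $p^nq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Malikiosis and Kolountzakis that every spectral subset of $\ZZ_N$ is a tile when $N=p^nq$, with $p$, $q$ distinct primes. For each nonempty $B\subseteq\ZZ_N$ we write down a set of at least $N/\#B$ elements whose differences avoid the Fourier zeros of $B$. Its size is estimated by evaluating a polynomial at $1$, or by counting the terms of a polynomial modulo $q$. The same construction shows that tiles are spectral. No induction and no structure theorem for vanishing sums of roots of unity is needed.
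\end{abstract}

\section{Introduction}

A set $\Omega\subseteq\RR^d$ of finite positive measure is \emph{spectral} if some family of exponentials is an orthogonal basis of $L^2(\Omega)$, and it is a \emph{tile} if some family of its translates partitions $\RR^d$ up to a null set. Fuglede \cite{Fuglede} conjectured that these two properties are equivalent. Beginning with Tao's counterexample \cite{Tao}, both implications were refuted for $d\geq3$ (see \cite{KM,FMM}), and a recent preprint \cite{Zhang2} refutes them for $d=2$. The problem on the line is closely tied to its analogue in the cyclic groups $\ZZ_N$ \cite{DL}.

Throughout, $p$ and $q$ are distinct primes and $n\geq1$. The following is a special case of results of Coven--Meyerowitz and \L aba.

\begin{thm}[\cite{CM,Laba}]\label{knownthm}
If $N=p^nq$, then every tile of $\ZZ_N$ is spectral.
\end{thm}

Our purpose is to give a simple proof of the converse, which is the main theorem of Malikiosis and Kolountzakis.

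\begin{thm}[\cite{MK}]\label{mainthm}
If $N=p^nq$, then every spectral subset of $\ZZ_N$ tiles $\ZZ_N$ by translations.
\end{thm}

The original proof verifies the Coven--Meyerowitz conditions by an induction on the number of certain roots of the mask polynomial, using the Lam--Leung theorem on vanishing sums of roots of unity \cite{LL}. Theorem \ref{mainthm} has since been extended, by longer arguments, to the orders $p^nq^2$ \cite{KMSV}, to many orders $p^nq^m$ \cite{Mal}, and to $p^nqr$ \cite{Zhang}. Two recent preprints treat all orders $p^nq^m$ by analysing a minimal counterexample. Song and Wang \cite{SW} combine the reductions of \cite{Mal} with a study of weighted character projections, while Fan and Kiss \cite{FK} use positive definite weak tilings and the cube rule.

The proof below is direct, and uses only basic properties of cyclotomic polynomials. Both theorems follow in a few lines from Proposition \ref{key}, which concerns an arbitrary nonempty set $B$ and mentions neither tiles nor spectra. It produces a large set $T$ whose differences avoid the Fourier zeros of $B$. If $B$ is a spectrum of $A$, then $T$ is a tiling complement of $A$; if $B$ is a tiling complement of $A$, then $T$ is a spectrum of $A$. The main point is that, when $q\nmid\#B$, one should build $T$ from the cyclotomic factors of $B(X)$ \emph{modulo $q$}, since there a root of order $p^kq$ and a root of order $p^k$ give the same factor.

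The individual ingredients are known. The digit sets of Lemma \ref{digits} appear as tiling complements in \cite{CM} and as spectra in \cite{Laba}, and the case $q\mid\#B$ below is essentially the prime power argument of \cite[Section 4]{MK}. The use of the congruence \eqref{modq} is called the mod-$p$ method; see for example \cite[Section 2]{FKMS}. Our count of terms modulo $q$ resembles the proof of Tijdeman's dilation theorem in \cite[Lemma 3.1]{CM}. Closest in spirit to our case $q\nmid\#B$ is a theorem of Tan and Zhang \cite{TZ}, who show by a $q$-adic argument on Gram matrices that a factor $\ZZ_q$ can be removed from a spectral pair when $q$ is odd and does not divide its cardinality. We use none of these results, and $q=2$ needs no separate treatment. What appears to be new is Proposition \ref{key} and the resulting route to Theorem \ref{mainthm}.

The method does rely on the exponent of $q$ being $1$. For $N=p^nq^m$ our two cases would leave out the sets whose size is divisible by $q$ but not by $q^m$, so we do not recover the results of \cite{SW,FK}.

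\section{Preliminaries}\label{prelim}

Fix $N=p^nq$ and $\om=e^{2\pi i/N}$. The \emph{mask polynomial} of $A\subseteq\ZZ_N$ is
\[A(X)=\sum_{a\in A}X^a\in\ZZ[X],\]
with exponents taken in $\{0,\dotsc,N-1\}$. The set $A$ \emph{tiles} $\ZZ_N$ with complement $T$ if each element of $\ZZ_N$ is uniquely of the form $a+t$ with $a\in A$, $t\in T$. A nonempty set $A$ is \emph{spectral} with spectrum $B\subseteq\ZZ_N$ if $\#A=\#B$ and the matrix $(\om^{ab})_{a\in A,\,b\in B}$ has orthogonal columns.

If a mask polynomial vanishes at a root of unity of order $d$, then it is divisible in $\ZZ[X]$ by the cyclotomic polynomial $\Phi_d$. For $k\geq1$ we have $\Phi_{p^k}(X)=\sum_{j=0}^{p-1}X^{jp^{k-1}}$, a sum of $p$ monomials, and
\begin{equation}\label{J}
J(X):=1+X+\dotsb+X^{p^n-1}=\prod_{k=1}^n\Phi_{p^k}(X).
\end{equation}
These $n$ factors remain pairwise coprime in $\FF_q[X]$, because $X^{p^n}-1$ is coprime to its derivative there. Moreover, the identity $\Phi_{p^kq}(X)\Phi_{p^k}(X)=\Phi_{p^k}(X^q)$ gives
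\begin{equation}\label{modq}
\Phi_{p^kq}(X)=\Phi_{p^k}(X)^{q-1}\quad\text{in }\FF_q[X],\qquad k\geq0.
\end{equation}

\begin{lemma}\label{digits}
For $K\subseteq\{1,\dotsc,n\}$, the set
\[T_K=\Bigl\{\sum_{k\in K}t_k\frac{N}{p^k}:0\leq t_k\leq p-1\Bigr\}\subseteq q\ZZ_N\]
has $p^{\#K}$ elements, and each of its nonzero differences has order $p^k$ for some $k\in K$.
\end{lemma}

\begin{proof}
Take two different choices of digits, and let $k$ be the largest index at which they differ. The difference of the two sums is $uN/p^k$ with $p\nmid u$, which has order $p^k$ in $\ZZ_N$.
\end{proof}

\section{Avoiding the roots of a mask polynomial}\label{avoid}

\begin{prop}\label{key}
For every nonempty $B\subseteq\ZZ_N$ there is a set $T\subseteq\ZZ_N$ such that
\[\#B\cdot\#T\geq N\qquad\text{and}\qquad B(\om^{t-t'})\neq0\quad\text{for all }t,t'\in T.\]
\end{prop}

\begin{proof}
The choice of $T$ depends on whether $q$ divides $\#B$.

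\bigskip\noindent
\framebox{$q\mid\#B$}
Put
\[K=\{1\leq k\leq n:\Phi_{p^k}(X)\nmid B(X)\text{ in }\ZZ[X]\},\qquad T=T_K.\]
By Lemma \ref{digits}, and since $B(1)\neq0$, we have $B(\om^{t-t'})\neq0$ for all $t,t'\in T$. The product of the $n-\#K$ remaining factors in \eqref{J} divides $B(X)$ in $\ZZ[X]$, so setting $X=1$ gives $p^{n-\#K}\mid\#B$. As $q$ also divides $\#B$, we obtain $\#B\geq p^{n-\#K}q=N/\#T$.

\bigskip\noindent
\framebox{$q\nmid\#B$}
Put
\[K=\{1\leq k\leq n:\Phi_{p^k}(X)\nmid B(X)\text{ in }\FF_q[X]\},\qquad T=T_K+p^n\ZZ_N.\]
Then $\#T=p^{\#K}q$, and each difference $t-t'$ of elements of $T$ has order $p^k$ or $p^kq$ with $k\in K\cup\{0\}$. If $B(\om^{t-t'})=0$, then $\Phi_{p^k}$ or $\Phi_{p^kq}$ divides $B(X)$, and in either case $\Phi_{p^k}$ divides $B(X)$ in $\FF_q[X]$, by \eqref{modq}. For $k\in K$ this contradicts the definition of $K$, and for $k=0$ it contradicts $q\nmid B(1)$.

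It remains to show that $\#B\cdot p^{\#K}\geq p^n$. The polynomial
\[F(X)=B(X)\prod_{k\in K}\Phi_{p^k}(X)\]
is a sum of $\#B\cdot p^{\#K}$ monomials $X^j$, counted with repetition. In $\FF_q[X]$ it is divisible by each of the pairwise coprime factors in \eqref{J}, hence by $J(X)$. Since $XJ(X)\equiv J(X)$ modulo $X^{p^n}-1$, there is a constant $c\in\FF_q$ with
\[F(X)\equiv c\,(1+X+\dotsb+X^{p^n-1})\bmod X^{p^n}-1\quad\text{in }\FF_q[X].\]
Here $c\neq0$, because $F(1)=\#B\cdot p^{\#K}$ is not divisible by $q$. So all $p^n$ residues modulo $p^n$ occur among the exponents of $F$, and therefore $\#B\cdot p^{\#K}\geq p^n$.
\end{proof}

\section{Tile$\Rightarrow$Spectral, $N=p^nq$}\label{TS}

We first deduce Theorem \ref{knownthm}, which is not needed for Theorem \ref{mainthm}. Let $A$ tile $\ZZ_N$ with complement $B$, and take $T$ from Proposition \ref{key}. For distinct $t,t'\in T$,
\[A(\om^{t-t'})B(\om^{t-t'})=\sum_{x\in\ZZ_N}\om^{(t-t')x}=0,\]
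so $A(\om^{t-t'})=0$. Thus the columns of $(\om^{at})_{a\in A,\,t\in T}$ are orthogonal, which forces $\#T\leq\#A$. On the other hand $\#T\geq N/\#B=\#A$, so $T$ is a spectrum of $A$.\qed

\section{Spectral$\Rightarrow$Tile, $N=p^nq$}\label{ST}

We now prove Theorem \ref{mainthm}. Let $B$ be a spectrum of $A$, and take $T$ from Proposition \ref{key}. The square matrix $(\om^{ab})_{a\in A,\,b\in B}$ has orthogonal columns of equal length, so its rows are orthogonal too:
\[B(\om^{a-a'})=0\quad\text{for distinct }a,a'\in A.\]
Suppose that $a+t=a'+t'$ with $a,a'\in A$ and $t,t'\in T$. Then $B(\om^{a-a'})=B(\om^{t'-t})\neq0$, so $a=a'$ and $t=t'$. Hence the sums $a+t$ are all distinct. There are $\#A\cdot\#T=\#B\cdot\#T\geq N$ of them, so each element of $\ZZ_N$ occurs exactly once, and $A$ tiles $\ZZ_N$ with complement $T$.\qed

\end{document}
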